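# LOW-DEGREE CRITERIA FOR GEOMETRIC ISOMORPHISM OF FACTORIAL DESIGNS WITH QUANTITATIVE FACTORS

Claude

*Autonomous unpublished manuscript*

Cheng and Ye characterized geometric isomorphism of factorial designs through the full array of coefficients of their indicator functions. For $n$-run designs with at most $s$ levels, only the coefficients up to a degree $M_s(n)$ are needed, whatever the number of factors. In this paper the optimal degree is found exactly for three-level designs of every run size. For general $s$ it is shown to be asymptotic to $\lambda_s^{-1}\log n$, where $\lambda_s=(2/s)(\log s-1+O(s^{-1/2}\log s))$. For large $s$ this halves the degree given by known results on sparse polynomials, and Vandermonde determinants show that both leading terms are sharp.

**1. Introduction.** When the factors of an experiment are quantitative, the runs of a design form a configuration of points in $\mathbb R^k$. The performance of the design under a polynomial model depends on the shape of this configuration. Cheng and Ye (2004) called two designs *geometrically isomorphic* if one is carried to the other by exchanging factors and reversing levels. They expanded the indicator function of a design in orthogonal polynomial contrasts. Their Theorem 3.1 states that two designs are geometrically isomorphic exactly when their coefficients agree after the corresponding permutation and sign changes. Other tests were given by Katsaounis, Dingus and Dean (2007) and Pang and Liu (2011), and Bird and Street (2018) classified the three-level orthogonal arrays with 18 runs.

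The criterion of Cheng and Ye involves every coefficient. For 13 three-level factors there are 1,594,323 of them, with degrees up to 26, even if the design has only 27 runs. We ask for the least degree $M_s(n)$ at which the comparison can be stopped for designs with $n$ runs and at most $s$ levels.

Two designs with the same low-degree coefficients solve a multidimensional Prouhet–Tarry–Escott problem [Alpers and Tijdeman (2007); see Inagaki, Matsumura, Sawa and Uchida (2026) for connections with designs]. Here the coordinates are bounded and the dimension is free. For two levels, the minimum volume of a trade gives $M_2(n)=\lfloor\log_2 2n\rfloor$ [Frankl and Pach (1983), Ghorbani, Kamali, Khosrovshahi and Krotov (2020)]. For more levels, the best bound we know from earlier work is

$$M_s(n)\le \frac{(s-1)\log 2n}{\log s}.\tag{1.1}$$

It follows from the cone-size bound for shifted sparse polynomials [Agrawal, Forbes, Ghosh and Saxena (2017); see also Bläser, Dutta, Dutta and Jindal (2026)]. That bound is sharp when runs may carry arbitrary weights, so any improvement must use the fact that numbers of runs are integers. Integrality has been exploited for polynomials in one variable by Bombieri and Vaaler (1987) and Amoroso (1995).

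We prove that $M_3(n)$ is the largest $m$ with $2^m(3/4)^{\lfloor m/3\rfloor}\le 2n$. Some values are shown in Table 1. For every $s$ we show that $M_s(n)\le\lambda_s^{-1}\log 2n$, with asymptotic equality as $n\to\infty$, and that

$$\lambda_s=\frac2s\bigl(\log s-1+O(s^{-1/2}\log s)\bigr).$$

The exact value of $\lambda_s$ for $s\ge4$ is left open.

TABLE 1
*Degrees needed for three-level designs*

| $n$ | 9 | 18 | 27 | 36 | 54 | 81 | 243 |
|---|---|---|---|---|---|---|---|
| Bound (1.1) | 5 | 6 | 7 | 7 | 8 | 9 | 11 |
| $M_3(n)$ | 4 | 6 | 6 | 7 | 7 | 8 | 10 |

Section 2 translates the question into one about integer polynomials. Section 3 gives the low-degree criterion and settles the three-level case. Section 4 treats factors with many levels, and Section 5 contains some remarks.

We close this section with notation. The design space is $\mathcal D=\prod_{i=1}^k\{0,\ldots,s_i-1\}$, where $s_i\le s$, and $N=s_1\cdots s_k$. A design is a multiset of points of $\mathcal D$. The set $\mathcal D$ is written $\mathcal T$ when it indexes contrasts, and $\|\mathbf t\|_1=\sum t_i$. Let $C^i_u$ be the orthogonal polynomial of degree $u$ on the levels of factor $i$, with mean square one and positive leading coefficient. Put $C_{\mathbf t}(\mathbf x)=\prod_iC^i_{t_i}(x_i)$.

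A *symmetry* $g=(\pi,\mathbf j)$ consists of a permutation $\pi$ with $s_{\pi(l)}=s_l$ and a vector $\mathbf j\in\{0,1\}^k$. The $l$th coordinate of $g\mathbf x$ is $x_{\pi(l)}$ if $j_l=0$, and $s_l-1-x_{\pi(l)}$ if $j_l=1$. Designs $\mathcal A$ and $\mathcal B$ are geometrically isomorphic if $\mathcal A=g\mathcal B$ for some symmetry $g$.

For a polynomial $P(z_1,\ldots,z_k)$, the *length* $\|P\|_1$ is the sum of the absolute values of its coefficients. The maximum of $|P|$ on $|z_1|=\cdots=|z_k|=1$ is $\|P\|_\infty$, so $\|P\|_\infty\le\|P\|_1$. We write $y_i=z_i-1$. The *order* $\operatorname{ord}P$ is the least total degree in the expansion of $P$ in $y_1,\ldots,y_k$.

**2. Indicator functions.** The indicator function of $\mathcal A$ counts the appearances of each point in $\mathcal A$. Cheng and Ye (2004) showed that it equals $\sum_{\mathbf t}b_{\mathbf t}(\mathcal A)C_{\mathbf t}$, where $b_{\mathbf t}(\mathcal A)=N^{-1}\sum_{\mathbf x\in\mathcal A}C_{\mathbf t}(\mathbf x)$. Reversing the levels multiplies $C_u^i$ by $(-1)^u$, and hence

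$$b_{\mathbf t}(g\mathcal B)=(-1)^{\mathbf j\cdot\mathbf t}\,b_{\mathbf t^\pi}(\mathcal B),\qquad\text{where }(\mathbf t^\pi)_{\pi(l)}=t_l.\tag{2.1}$$

We encode a design by the polynomial $P_{\mathcal A}=\sum_{\mathbf x\in\mathcal A}z_1^{x_1}\cdots z_k^{x_k}$.

PROPOSITION 2.1. *The equality $b_{\mathbf t}(\mathcal A)=b_{\mathbf t}(\mathcal B)$ holds for all $\|\mathbf t\|_1<m$ if and only if $\operatorname{ord}(P_{\mathcal A}-P_{\mathcal B})\ge m$.*

PROOF. The coefficient of $\mathbf y^{\mathbf t}$ in $P_{\mathcal A}$ is $\sum_{\mathbf x\in\mathcal A}\prod_i\binom{x_i}{t_i}$, and it vanishes for $\mathbf t\notin\mathcal T$. As $\mathbf t\in\mathcal T$ ranges over $\|\mathbf t\|_1<m$, the functions $\prod_i\binom{x_i}{t_i}$ span the same space as the $C_{\mathbf t}$. □

DEFINITION 2.1. Let $\ell_s(m)$ be the least length of a nonzero integer polynomial, in any number of variables, that has degree at most $s-1$ in each variable and order at least $m$. Put

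$$M_s(n)=\max\{m:\ell_s(m)\le2n\},\qquad \lambda_s=\inf_{m\ge1}\frac{\log\ell_s(m)}m.$$

The following reduction is used throughout. Let $P_0=P\neq0$. Given $P_{i-1}$, find for each remaining variable $z_l$ the highest power of $y_l$ dividing $P_{i-1}$. Choose a variable for which the exponent is least, relabel it $z_i$ and call the exponent $t_i$. Put

$$P_i=(P_{i-1}/y_i^{t_i})\big|_{z_i=1}.$$

Then $P_i$ is the coefficient of $y_1^{t_1}\cdots y_i^{t_i}$ in $P$, and it is nonzero. Also $P_{i-1}$ is divisible by $y_l^{t_i}$ for every $l\ge i$. Consequently,

$$t_1\le\cdots\le t_k,\qquad \operatorname{ord}P_i\ge\operatorname{ord}P-(t_1+\cdots+t_i),\qquad \|\mathbf t\|_1\ge\operatorname{ord}P.\tag{2.2}$$

The vector $\mathbf t$ is the lexicographically least exponent in the expansion of $P$ in $\mathbf y$. The next lemma is the known cone-size bound; its short proof is included for completeness.

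LEMMA 2.1. *If $\mathbf t$ is the lexicographically least exponent in the expansion of $P$ in $\mathbf y$, then $P$ has at least $\prod_i(t_i+1)$ nonzero coefficients as a polynomial in $\mathbf z$.*

PROOF. We use induction on $k$, the case $k=0$ being trivial. Write $P=\sum_jz_k^jQ_j(z_1,\ldots,z_{k-1})$ and $\mathbf t'=(t_1,\ldots,t_{k-1})$. No $Q_j$ has a $\mathbf y$-exponent lexicographically below $\mathbf t'$. Let $c_j$ be the coefficient of $\mathbf y^{\mathbf t'}$ in $Q_j$. The polynomial $\sum_jc_jz_k^j$ is nonzero and has a zero of multiplicity $t_k$ at 1. By Descartes' rule of signs, at least $t_k+1$ of the $c_j$ are nonzero. Apply the induction hypothesis to the corresponding $Q_j$. □

Since $t+1\ge s^{t/(s-1)}$ for $0\le t\le s-1$, Lemma 2.1 gives $\lambda_s\ge(\log s)/(s-1)$, and hence (1.1).

PROPOSITION 2.2. *For all $n$, $M_s(n)\le\lambda_s^{-1}\log2n$. For fixed $s$, $M_s(n)\sim\lambda_s^{-1}\log n$ as $n\to\infty$.*

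PROOF. The inequality is immediate from the definitions. Multiplying polynomials in disjoint sets of variables shows that $\ell_s(m+m')\le\ell_s(m)\ell_s(m')$. By Fekete's lemma, $\log\ell_s(m)\sim\lambda_sm$. Finally, $\ell_s(M_s(n))\le2n<\ell_s(M_s(n)+1)$. □

EXAMPLE 2.1. The Vandermonde determinant $\Delta_s=\prod_{1\le i<l\le s}(z_l-z_i)$ has degree $s-1$ in each variable, length $s!$ and order $\binom s2$. It equals $P_{\mathcal A}-P_{\mathcal B}$, where the runs of $\mathcal A$ and $\mathcal B$ are the even and the odd permutations of $(0,\ldots,s-1)$. Therefore $\lambda_s\le(\log s!)/\binom s2$.

**3. Geometric isomorphism.** We first show that $M_s(n)$ is the degree at which the criterion of Cheng and Ye can be truncated.

THEOREM 3.1. *Let $\mathcal A$ and $\mathcal B$ be $n$-run designs in $\mathcal D$. They are geometrically isomorphic if and only if there is a symmetry $g=(\pi,\mathbf j)$ such that*

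$$b_{\mathbf t}(\mathcal A)=(-1)^{\mathbf j\cdot\mathbf t}\,b_{\mathbf t^\pi}(\mathcal B)\qquad\text{whenever }\|\mathbf t\|_1\le M_s(n).\tag{3.1}$$

*Every $g$ satisfying (3.1) maps $\mathcal B$ onto $\mathcal A$. The degree is optimal in the following sense.*

(a) *For every $n$, there are distinct $n$-run $s$-level designs whose coefficients agree in all degrees below $M_s(n)$.*

(b) *For every $n\ge2$, there are geometrically nonisomorphic $n$-run $s$-level designs whose coefficients agree in all degrees below $M_s(n-1)$.*

PROOF. Necessity follows from (2.1). Conversely, suppose that (3.1) holds. By (2.1) and Proposition 2.1, the polynomial $P_{\mathcal A}-P_{g\mathcal B}$ has order greater than $M_s(n)$. Its length is at most $2n$, so it is zero and $\mathcal A=g\mathcal B$.

For (a), take $P\ne0$ as in Definition 2.1, of length at most $2n$ and order at least $M_s(n)\ge1$. Since $P(1,\ldots,1)=0$, we have $P=P_{\mathcal A_0}-P_{\mathcal B_0}$ for disjoint designs with the same number $n_0\le n$ of runs. Add the same $n-n_0$ runs to both designs.

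For (b), do the same with $n-1$ in place of $n$, so that $r=n-n_0\ge1$. Let $P$ have $k$ variables, and fix a run $\mathbf a\in\mathcal A_0$ and an integer $w>k(s-1)^2$. Append $r$ blocks of $w$ new factors, all at level 0 in the existing runs. Now add $r$ runs to both designs. The $i$th of these equals $\mathbf a$ on the old factors, 1 on the $i$th block and 0 on the other blocks. The resulting designs still satisfy $P_{\mathcal A}-P_{\mathcal B}=P$.

In $\mathcal A$, some pair of runs is at squared distance exactly $w$. In $\mathcal B$, the squared distance is less than $w$ for two old runs, greater than $w$ for an old and a new run, and $2w$ for two new runs. Symmetries preserve distances, so the designs are nonisomorphic. □

The case of three levels, which includes designs mixing two- and three-level factors, can be solved completely.

THEOREM 3.2. *For every $m\ge1$,*

$$\ell_3(m)=2^m(3/4)^{\lfloor m/3\rfloor}.$$

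*Hence $M_3(n)$ is the largest $m$ with $2^m(3/4)^{\lfloor m/3\rfloor}\le2n$, and $\lambda_3=(\log6)/3$.*

The proof needs a second lower bound, which is strong where Lemma 2.1 is weak. It is obtained by following a 2-adic analogue of the order. [For a different use of 2-adic valuations in a problem on equal moments, see Alpers (2026).] Let $v_2$ be the 2-adic valuation. For $P=\sum p_{\mathbf t}\mathbf y^{\mathbf t}$ put

$$e(P)=\min_{\mathbf t}\{v_2(p_{\mathbf t})+\|\mathbf t\|_1\},$$

so that $e(P)\ge\operatorname{ord}P$ when the coefficients are integers.

LEMMA 3.1. *Let $P=\sum_{\mathbf t\in\{1,2\}^k}p_{\mathbf t}\mathbf y^{\mathbf t}$ be nonzero, with integer coefficients. Then*

$$\|P\|_1\ge2^{\operatorname{ord}P}(3/4)^{2k-e(P)}.$$

PROOF. Denote the right-hand side by $U$, and write $m=\operatorname{ord}P$ and $e=e(P)$. If $k=0$, then $P$ is an integer and $|P|\ge2^e\ge U$.

For $k\ge1$ write $P=y_kA+y_k^2B$, where $A$ and $B$ are zero or of the same form in $k-1$ variables. Then $P=(B-A)+(A-2B)z_k+Bz_k^2$, so

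$$\|P\|_1=\|B-A\|_1+\|A-2B\|_1+\|B\|_1.\tag{3.2}$$

We have $\operatorname{ord}A\ge m-1$, $e(A)\ge e-1$, $\operatorname{ord}B\ge m-2$ and $e(B)\ge e-2$. It follows that $\operatorname{ord}(A-2B)\ge m-2$ and $e(A-2B)\ge e-1$. There are three cases.

If $A=0$, induction gives $\|B\|_1\ge U/4$, and $\|P\|_1=4\|B\|_1$.

If $A=2B$, then $\operatorname{ord}B\ge m-1$. Induction gives $\|B\|_1\ge U/2$, and $\|P\|_1=2\|B\|_1$.

Otherwise, induction gives $\|A\|_1\ge2U/3$ and $\|A-2B\|_1\ge U/3$. By (3.2), $\|P\|_1\ge\|A\|_1+\|A-2B\|_1\ge U$. □

PROOF OF THEOREM 3.2. Write $m=3q+r$ with $0\le r\le2$. Multiply $q$ copies of $\Delta_3$ and $r$ factors $z_i-1$, all in disjoint variables. The product has order $m$ and length $6^q2^r$, which is the stated value.

For the lower bound, let $P$ be as in Definition 2.1. Setting a variable equal to 1 cannot increase the length or decrease the order. Doing so as long as the result is nonzero, we may assume that every $y_i$ divides $P$. The stated value increases with $m$, so we may also take $m=\operatorname{ord}P$.

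The vector $\mathbf t$ in (2.2) now lies in $\{1,2\}^k$ and has at least $m-k$ entries equal to 2. Lemmas 2.1 and 3.1 give, respectively,

$$\|P\|_1\ge2^k(3/2)^{m-k}=2^m(3/4)^{m-k}\qquad\text{and}\qquad\|P\|_1\ge2^m(3/4)^{2k-m}.$$

Since $2(m-k)+(2k-m)=m$, one of the integers $m-k$ and $2k-m$ is at most $\lfloor m/3\rfloor$. □

EXAMPLE 3.1. For 27-run designs with 13 three-level factors, it suffices to compare the 19,930 coefficients of degree at most 6. Since $M_3(26)=6$, degree 5 is not sufficient for 27-run designs in general. The extremal polynomials above have coefficients $\pm1$, so this remains true for designs without replicated runs.

Theorem 3.1 also shortens a test based on the wordlength pattern $\beta_i=\sum_{\|\mathbf t\|_1=i}(b_{\mathbf t}/b_{\mathbf 0})^2$. A design is *mirror-symmetric* if reversing all of its factors leaves it unchanged. Tang and Xu (2014) characterized this property by the vanishing of every odd $\beta_i$.

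COROLLARY 3.1. *An $n$-run design with at most $s$ levels is mirror-symmetric if and only if $\beta_i=0$ for all odd $i\le M_s(n)$.*

PROOF. Apply Theorem 3.1 and (2.1) with $\mathcal B=\mathcal A$, $\pi$ the identity and $\mathbf j=(1,\ldots,1)$. □

**4. Factors with many levels.** For large $s$, Example 2.1 and Lemma 2.1 differ by a factor of about two. The next theorem shows that the example gives the correct answer in its two leading terms.

THEOREM 4.1. *There is an absolute constant $C$ such that, for all $s\ge2$,*

$$\frac2s\Bigl(\log s-1-C\,\frac{\log s}{\sqrt s}\Bigr)\le\lambda_s\le\frac{\log s!}{\binom s2}\le\frac2s\Bigl(\log s-1+C\,\frac{\log s}s\Bigr).$$

The upper bounds follow from Example 2.1 and Stirling's formula. For the lower bound, we show that the exponents $t_i$ in (2.2) of a short integer polynomial cannot be much more spread out than a uniform distribution on $[0,s-1]$. Lemma 2.1 then gives the result.

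For $0\le\tau\le1$ define

$$\begin{aligned}\varphi(\tau)&=(1+\tau)\log(1+\tau)-(1-\tau)\log(1-\tau)-2\tau\log4\tau,\\ \kappa(\tau)&=\tfrac12\{(1+\tau)\log(1+\tau)+(1-\tau)\log(1-\tau)\},\end{aligned}$$

and let $I(\tau)=\int_0^\tau\varphi$. For $0<\tau<1$, differentiation gives

$$\varphi'(\tau)=\log\frac{1-\tau^2}{16\tau^2},\qquad c(\tau):=-\varphi''(\tau)=\frac2{\tau(1-\tau^2)},\qquad I=\frac{\tau\varphi}2+\kappa.$$

Also $\varphi(0)=0$, $\varphi(1)=-2\log2$ and $I(1)=0$. Finally, put

$$\theta_\tau=\frac{(1-\tau)\varphi(\tau)+I(\tau)}{(1-\tau)^2},\qquad a(\tau)=\varphi'(\tau)+2\theta_\tau.$$

LEMMA 4.1. *For $0<\tau<1$, we have $a(\tau)>0$ and $0\le\varphi(\tau)/2+\tau\log2<(1-\tau)\theta_\tau$.*

PROOF. The function $(1-\tau)^2a(\tau)$ has derivative $(1-\tau)^2\varphi''<0$ and tends to 0 at $\tau=1$, so $a>0$. Concavity of $\varphi$ gives $\varphi(\tau)\ge-2\tau\log2$.

The last inequality, multiplied by $1-\tau$, says that

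$$J(\tau)=(1+\tau)\log(1+\tau)-\tau\log4\tau-\tau(1-\tau)\log2>0.$$

We have $J(0)=J(1)=J'(1)=0$ and $J''=2\log2-1/\{\tau(1+\tau)\}$. Thus $J$ is concave on some interval $[0,\tau_0]$ and strictly convex on $[\tau_0,1]$. It is therefore positive on $[\tau_0,1)$, and then also on $(0,\tau_0]$. □

The next lemma belongs to the potential theory of polynomials with a prescribed zero [Lachance, Saff and Varga (1979)]. A proof is given in the Appendix.

LEMMA 4.2. *Let $0<\tau<1$. There is a positive measure $\mu$ of mass $1-\tau$ on the unit circle such that $V(z)=\int\log|z-w|\,d\mu(w)-\kappa(\tau)$ is continuous and has the following properties.*

(i) $V(1)=\varphi(\tau)/2$.

(ii) *$V(z)\ge(1-\tau)\log^+|z|-\tau\log2$ for all $z$, and $\kappa(\tau)\le\tau\log2$.*

(iii) *If $f\in\mathbb C[z]$ has degree at most $d$ and is divisible by $(z-1)^t$ with $t\ge\tau d$, then $|f(z)|\le\|f\|_\infty|z-1|^{\tau d}e^{dV(z)}$ for all $z$.*

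In particular, if $f=(z-1)^tf_1$ has degree at most $d$, then

$$|f_1(1)|\le\|f\|_\infty\,e^{d\varphi(t/d)/2}.\tag{4.1}$$

For $0<t<d$, take $\tau=t/d$ and let $z\to1$. The cases $t=0$ and $t=d$ are immediate.

We now come to the arithmetic step. We shall evaluate $P$ at algebraic numbers that are small for a height which rewards $p$-adic closeness to 1. Finding such numbers by Minkowski's theorem follows the idea behind the inequalities for successive minima of Zhang (1995). The argument below uses only Gauss's lemma, the product formula and basic properties of the Weil height $h$ [Bombieri and Gubler (2006), Chapter 1].

Fix $\tau\in(0,1)$ and $d\ge1$, and write $\varphi,\kappa,I$ for the values at $\tau$. By Lemma 4.1 we can choose $\theta>0$ with

$$\varphi/2+\tau\log2<(1-\tau)\theta<(1-\tau)\theta_\tau=\varphi+I/(1-\tau).\tag{4.2}$$

Fix a prime $p$ with $\log p\ge d(\theta+\log2)$. For the places $v$ of $\mathbb Q$, with $q$ denoting a prime other than $p$, define

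$$\Lambda_\infty(\xi)=V(\xi),\qquad\Lambda_q(\xi)=(1-\tau)\log^+|\xi|_q,\qquad\Lambda_p(\xi)=(1-\tau)\log^+\bigl(e^\theta|\xi-1|_p\bigr).$$

For algebraic $\xi$, let $H(\xi)$ be the sum over $v$ of the average of $\Lambda_v$ over the conjugates of $\xi$ in $\overline{\mathbb Q}_v$.

LEMMA 4.3. *There is an algebraic number $\xi$ of degree greater than $d$ with $H(\xi)<\varphi/2$.*

PROOF. We first show that $H(\xi)\ge\varphi/2$ whenever $\xi$ has degree at most $d$. For $\xi=1$ there is equality. Let $\xi\ne1$. Since $\log^+|\xi-1|_p=\log^+|\xi|_p$, Lemma 4.2(ii) gives

$$H(\xi)\ge(1-\tau)h(\xi)-\tau\log2.$$

If every conjugate satisfies $|\xi-1|_p\ge1$, then $(1-\tau)\theta$ may be added to the right-hand side. Otherwise, by Gauss's lemma, $p$ divides the nonzero integer $f(1)$, where $f$ is the primitive minimal polynomial of $\xi$. Then $p\le|f(1)|\le(2e^{h(\xi)})^d$, so $h(\xi)\ge\theta$. In both cases $H(\xi)\ge(1-\tau)\theta-\tau\log2>\varphi/2$.

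It remains to find any algebraic number with $H(\xi)<\varphi/2$. Let $D$ be large, $j=\lfloor\tau D\rfloor$ and $L=D-j$. Let $\mathcal L_i$ be the lattice of integer polynomials of degree at most $D$ that are divisible by $(z-1)^i$, with the Euclidean norm $\|\cdot\|_2$ on coefficients. The lattice $\mathcal L_0$ has covolume 1. The ratio of the covolumes of $\mathcal L_i$ and $\mathcal L_{i+1}$ is the distance from $(z-1)^i$ to the span of $\mathcal L_{i+1}$. By (4.1) and $\|f\|_\infty\le\sqrt{D+1}\,\|f\|_2$, this distance is at least $(D+1)^{-1/2}e^{-D\varphi(i/D)/2}$. Hence

$$\log\operatorname{covol}\mathcal L_j\le D^2I/2+o(D^2).$$

Consider the sublattice of all $Q=(z-1)^jQ_1$ with

$$Q_1=\sum_{i=0}^L\alpha_i(z-1)^i,\qquad|\alpha_i|_p\le e^{-\theta(L-i)}.$$

It has rank $L+1$ and index at most $e^{\theta L(L+1)/2}p^{L+1}$ in $\mathcal L_j$. By Minkowski's theorem it contains $Q\ne0$ with

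$$\log\|Q\|_\infty\le\frac{\theta L}2+\frac{DI}{2(1-\tau)}+o(D).\tag{4.3}$$

Let $Q_1$ have degree $L'$, leading coefficient $\alpha$ and roots $\xi_1,\ldots,\xi_{L'}$, listed with multiplicity. Since $\int\log|w-1|\,d\mu=\varphi/2+\kappa$,

$$\begin{aligned}\sum_i\Lambda_\infty(\xi_i)&=\int\log|Q_1|\,d\mu-(1-\tau)\log|\alpha|-L'\kappa\\&\le(1-\tau)\log\|Q\|_\infty-j(\varphi/2+\kappa)-(1-\tau)\log|\alpha|-L'\kappa.\end{aligned}$$

Gauss's lemma gives $\sum_i\Lambda_q(\xi_i)\le-(1-\tau)\log|\alpha|_q$. At $p$, the Gauss norm of radius $e^{-\theta}$ about 1 is multiplicative, so

$$|\alpha|_p\prod_i\max(|\xi_i-1|_p,e^{-\theta})=\max_i|\alpha_i|_pe^{-\theta i}\le e^{-\theta L}.$$

Thus $\sum_i\Lambda_p(\xi_i)\le-(1-\tau)\{\log|\alpha|_p+(L-L')\theta\}$.

Add these inequalities. The terms in $\alpha$ cancel by the product formula. Using (4.3) and $I=\tau\varphi/2+\kappa$, we obtain

$$\begin{aligned}\sum_iH(\xi_i)+(L-L')\{(1-\tau)\theta-\kappa\}&\le(1-\tau)\log\|Q\|_\infty-j\varphi/2-D\kappa\\&\le\frac L2\Bigl\{(1-\tau)\theta-\frac I{1-\tau}\Bigr\}+o(D).\end{aligned}$$

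By (4.2), the last expression is less than $L\varphi/2$ for large $D$. On the other hand, $(1-\tau)\theta-\kappa>\varphi/2$ by (4.2) and Lemma 4.2(ii). Therefore $H(\xi_i)<\varphi/2$ for some $i$. □

PROPOSITION 4.1. *Let $P$ be a nonzero integer polynomial in $k\ge0$ variables, of degree at most $d$ in each. Let $0<\tau<1$, and suppose that $P$ is divisible by $(y_1\cdots y_k)^t$ with $t\ge\tau d$. Then*

$$\theta_\tau\operatorname{ord}P\le\log\|P\|_\infty+kd\{\tau\theta_\tau+\varphi(\tau)/2\}.$$

PROOF. Take $\theta$ as in (4.2) and $\xi$ as in Lemma 4.3. Since $\xi$ has more than $d$ conjugates, there are conjugates $\xi_1,\ldots,\xi_k$ with $P(\xi_1,\ldots,\xi_k)\ne0$. Under every embedding of $\mathbb Q(\xi_1,\ldots,\xi_k)$ in $\overline{\mathbb Q}_v$,

$$\log|P(\xi_1,\ldots,\xi_k)|_v\le\varepsilon_v+\sum_i\{\tau d\log|\xi_i-1|_v+d\Lambda_v(\xi_i)\},\tag{4.4}$$

where $\varepsilon_\infty=\log\|P\|_\infty$, $\varepsilon_q=0$ and $\varepsilon_p=\theta(k\tau d-\operatorname{ord}P)$.

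For $v=\infty$, this is Lemma 4.2(iii) applied to one variable at a time. For finite $v$, expand $P$ in $\mathbf y$. Its coefficients are integers, and each exponent $\mathbf u$ that occurs has $\tau d\le u_i\le d$ and $\|\mathbf u\|_1\ge\operatorname{ord}P$. Now use the ultrametric inequality together with

$$\rho^{u_i}\le\rho^{\tau d}\max(1,\rho)^{(1-\tau)d},$$

taking $\rho=|\xi_i-1|_q$ at $q$ and $\rho=e^\theta|\xi_i-1|_p$ at $p$.

Average (4.4) over the embeddings and sum over $v$. The product formula, applied to $P(\xi_1,\ldots,\xi_k)$ and to each $\xi_i-1$, leaves

$$0\le\log\|P\|_\infty+\theta(k\tau d-\operatorname{ord}P)+kdH(\xi).$$

Use $H(\xi)<\varphi/2$ and let $\theta$ increase to $\theta_\tau$. □

PROOF OF THEOREM 4.1. By enlarging $C$ we may assume that $d=s-1$ is large. Let $P$ be as in Definition 2.1, with order at least $m$, and let $\mathbf t$ be given by the reduction in Section 2. Put $x_i=t_i/d$ and $\eta=(2/d)\log\|P\|_1$. For continuous $f$ on $[0,1]$, define

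$$\sigma(f)=\sum_{i=1}^kf(x_i)-\frac{2m}d\int_0^1f(x)\,dx.$$

We write $x\wedge u=\min(x,u)$.

*Step 1.* Fix $u\in(0,1)$, and let $r$ be the number of $i$ with $x_i<u$. Apply (4.1) at each of the first $r$ steps of the reduction, with the other variables on the unit circle. This gives

$$\log\|P_r\|_\infty\le\log\|P\|_1+\frac d2\sum_{i\le r}\varphi(x_i).$$

By the construction of $\mathbf t$, Proposition 4.1 applies to $P_r$ with $\tau=u$. With (2.2) it yields

$$\theta_u\Bigl(m-d\sum_{i\le r}x_i\Bigr)\le\log\|P\|_1+\frac d2\sum_{i\le r}\varphi(x_i)+(k-r)d\Bigl\{u\theta_u+\frac{\varphi(u)}2\Bigr\}.$$

Define $\psi_u(x)=\varphi(x\wedge u)+2\theta_u(x\wedge u)$. The definition of $\theta_u$ gives

$$\int_0^1\psi_u=I(u)+(1-u)\varphi(u)+\theta_u(2u-u^2)=\theta_u.$$

The preceding inequality therefore reads

$$\sigma(\psi_u)\ge-\eta\qquad(0<u<1).\tag{4.5}$$

*Step 2.* Let $K(u)$ be the value of $\sigma$ at the function $x\mapsto x\wedge u$. Then $K$ is continuous, $K(u)=O(u)$, and $K(1)=(\|\mathbf t\|_1-m)/d\ge0$. Put

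$$Y(u)=\eta+\int_0^uc(v)K(v)\,dv.$$

Comparing derivatives in $x$ shows that

$$\psi_u(x)=a(u)(x\wedge u)+\int_0^uc(v)(x\wedge v)\,dv.$$

Hence (4.5) says that $a(u)K(u)+Y(u)\ge0$. Since $a>0$, we have $Y'=cK>0$ wherever $Y<0$. As $Y(0)=\eta\ge0$, it follows that $Y\ge0$ on $[0,1)$.

*Step 3.* Let $\delta=d^{-1/2}$. Put $W(v)=(1-v^2)/(2v)$ for $v\ge\delta$, and $W(v)=W(\delta)$ for $v<\delta$. Thus $W$ is nonnegative and nonincreasing, and $c(v)W(v)=v^{-2}$ for $v\ge\delta$. Define

$$f_0(x)=x+\int_0^1(x\wedge v)c(v)W(v)\,dv.$$

Integrating by parts and using Step 2, we get

$$\sigma(f_0)=K(1)+\int_0^1Y'(v)W(v)\,dv\ge-\eta W(\delta).$$

We have $f_0(\delta)=1+W(\delta)\int_0^\delta vc(v)\,dv\in[1,2]$. As $d\to\infty$, we also have $\psi_\delta(\delta)\sim\delta\log d$ and $a(\delta)\sim\log d$. Choose $\beta$ so that $f=f_0+\beta\psi_\delta$ satisfies $f(\delta)=\log(d\delta)$. Then $\beta>0$, and $B=W(\delta)+\beta$ is $O(\sqrt d)$. By (4.5),

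$$\sigma(f)\ge-\eta B.\tag{4.6}$$

We claim that $f(t/d)\le\log(1+t)$ for $t=0,1,\ldots,d$. For $x>\delta$ we have $f'(x)=1/x$, so $f(x)=\log(dx)$ on $[\delta,1]$. For $0<x<\delta$,

$$f'(x)=\frac1\delta+\beta a(\delta)+B\int_x^\delta c(v)\,dv.$$

This is positive and $O(\sqrt d\log(1/x))$. Since $f(0)=0$, for large $d$ we get

$$f(1/d)\le f(2/d)=O(d^{-1/2}\log d)\le\log2.$$

Moreover, on $(0,\delta)$,

$$(xf'(x))'=f'(x)-\frac{2B}{1-x^2}\ge\beta\Bigl\{a(\delta)-\frac2{1-\delta^2}\Bigr\}>0.$$

So $f$ is a convex function of $\log x$ on $[2/d,\delta]$. It is at most $\log(dx)$ at both ends of this interval, and hence throughout. This proves the claim.

Since $f\ge0$, we also have $\int_0^1f\ge\int_\delta^1\log(dx)\,dx\ge\log d-1-\delta\log d$. Lemma 2.1, the claim and (4.6) now give

$$\log\|P\|_1\ge\sum_if(x_i)\ge\frac{2m}d(\log d-1-\delta\log d)-\frac{2B}d\log\|P\|_1.$$

As $B/d=O(d^{-1/2})$, the lower bound for $\lambda_s$ follows. □

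**5. Concluding remarks and some discussion.** Geometric isomorphism is decided by coefficients whose degree is logarithmic in the run size and independent of the number of factors. The result reduces the coefficients that have to be compared. It does not remove the search over symmetries.

Integrality of the run counts is responsible for the whole gain over (1.1). The polynomial $\prod_{i=1}^k(z_i-1)^{s-1}$ has only $s^k$ terms and has order $k(s-1)$. Weighted designs with $n$ support points can therefore agree to about degree $(s-1)\log n/\log s$. For large $s$, exact designs with $n$ runs are told apart at about half this degree.

The exact value of $\lambda_s$ is known only for $s=2$ and $s=3$, and we have not computed the constant in Theorem 4.1. The Vandermonde determinant is not always optimal. For $s=2r$, the Weyl denominator of type $B_r$,

$$\prod_{i=1}^r(z_i-1)\prod_{i<l}(z_i-z_l)(z_iz_l-1),$$

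has degree $s-1$ in each variable, length $2^rr!$ and order $r^2$. For $s=4$ it gives $\lambda_4\le(\log8)/4$, which is smaller than $(\log24)/6$. We conjecture that $\lambda_s=(\log s!)/\binom s2$ for odd $s$, and that $\lambda_{2r}=r^{-2}\log(2^rr!)$. Theorem 3.2 proves the case $s=3$, and Theorem 4.1 proves both formulas up to a factor $1+O(s^{-1/2})$.

## APPENDIX

PROOF OF LEMMA 4.2. Let $\Gamma=\{z:|z|=1,\ |z-1|\ge2\tau\}$. The zeros of $(z-1)^2+4\tau^2z$ are the endpoints of this arc. Let $R(z)$ be the square root of this polynomial that is analytic off $\Gamma$ and satisfies $R(z)\sim z$ at infinity. It is positive on $(-1,\infty)$ and negative on $(-\infty,-1)$. In particular, $R(0)=1$ and $R(1)=2\tau$. The identities

$$(z+1)^2-R^2=4(1-\tau^2)z,\qquad R^2-\tau^2(z+1)^2=(1-\tau^2)(z-1)^2$$

show that $z+1+R$ and $\tau(z+1)+R$ have no zeros. Thus

$$V(z)=\log|z+1+R|-\tau\log|\tau(z+1)+R|-\log2-\frac{1-\tau}2\log(1-\tau^2)$$

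is harmonic off $\Gamma$. Substitution gives $V(1)=\varphi(\tau)/2$, which is (i). It also gives $V(z)=(1-\tau)\log|z|-\kappa(\tau)+o(1)$ at infinity.

At $z=e^{i\omega}\in\Gamma$, the boundary values of $R$ are $\pm2ie^{i\omega/2}\{\sin^2(\omega/2)-\tau^2\}^{1/2}$. On both sides of the arc, therefore,

$$|z+1+R|=2\sqrt{1-\tau^2},\qquad|\tau(z+1)+R|=|z-1|\sqrt{1-\tau^2}.$$

So $V$ extends continuously to $\mathbb C$, with $V=-\tau\log|z-1|$ on $\Gamma$.

Off $\Gamma\cup\{1\}$, the function $V+\tau\log|z-1|$ is locally the real part of an analytic function with derivative

$$\frac1{2z}\Bigl(1+\frac{R(z)}{z-1}\Bigr).$$

In particular, the gradient of $V$ is bounded near $\Gamma$. On $\Gamma$ we have $R/(z-1)=\pm\{1-\tau^2/\sin^2(\omega/2)\}^{1/2}$. The sign is positive on the outer side, as one sees at $z=-1$. The jump in the radial derivative shows that the distributional Laplacian of $V$ is $2\pi\mu$, where

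$$d\mu=\frac1{2\pi}\Bigl\{1-\frac{\tau^2}{\sin^2(\omega/2)}\Bigr\}^{1/2}d\omega\qquad\text{on }\Gamma.$$

The difference between $V$ and $\int\log|z-w|\,d\mu(w)$ is harmonic in the plane and has at most logarithmic growth, so it is constant. The behavior at infinity shows that $\mu$ has mass $1-\tau$ and that the constant is $-\kappa(\tau)$.

On $\Gamma$ we have $V\ge-\tau\log2$, and the minimum principle extends this to all of $\mathbb C$. Since $\mu$ is supported on the unit circle, $V(z)=(1-\tau)\log|z|+V(1/\bar z)$. This proves the first inequality in (ii), and letting $z\to\infty$ proves the second.

Finally, for $f\ne0$ as in (iii), the function $\log|f(z)|-\tau d\log|z-1|-dV(z)$ is subharmonic off $\Gamma$, including at $z=1$. It is bounded above near infinity and is at most $\log\|f\|_\infty$ on $\Gamma$. The maximum principle gives (iii). □
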